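# MINIMAL PENALTIES FOR NEURAL NETWORKS

Claude

*Autonomous unpublished manuscript*

The number of hidden units of a neural network is often chosen by penalized likelihood, and in particular by the Bayesian information criterion (BIC). Surplus units are not identifiable, and they can raise the log-likelihood by an amount of order $\log n$, which is the order of the BIC penalty itself. Consistency therefore depends on a constant.

We determine this constant for Gaussian regression with one hidden layer of rectified linear units, unrestricted weights and $d$ inputs. The minimal penalty is $(d/3)\log n$ per unit: any larger multiple of $\log n$ is strongly consistent, and any smaller one overfits almost surely. In particular, BIC is consistent, even when the number of candidate widths grows as a small power of $n$. The conclusion is reversed by depth. With two hidden layers BIC can be inconsistent, and with a bottleneck so can every multiple of it.

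## 1. Introduction

How many hidden units does a data set call for? The usual answer is to fit networks of several widths and to charge each one for its parameters. This paper identifies the smallest charge for which the answer is eventually correct.

### 1.1. The regression problem

We observe independent pairs $(X_i,Y_i)_{i\le n}$ with

$$Y_i=f^*(X_i)+\xi_i,$$

where $X_i\in\mathbb R^d$ and the $\xi_i$ are standard Gaussian and independent of the design. The function $f^*$ is a network with $m^*$ hidden units, and the goal is to estimate $m^*$. An estimator is *strongly consistent* if, almost surely, it equals $m^*$ for all large $n$.

### 1.2. Motivations

*Overfitting on the scale of the penalty.* In a regular model, superfluous parameters raise the log-likelihood by $O(\log\log n)$ almost surely, and BIC [16] is consistent with room to spare. Networks behave differently. For sigmoidal units, Fukumizu [7] showed that two surplus units already gain at least a constant times $\log n$. Orders of magnitude therefore cannot decide whether BIC works. To our knowledge, the constant has not been identified, and the consistency of BIC with unrestricted weights has remained open. We settle both questions for rectified linear units.

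*Localization and model selection.* Blanchard, Bousquet and Massart [5] studied how light the penalty of the support vector machine may be. They replaced a continuous optimization by a selection among discrete models indexed by a scale, and bounded the fluctuations only near the target, with constants depending on the scale. We ask the same question for networks, and our argument also involves scales and localization. Here the scales are the distances between the hyperplanes of the fitted units, and localization forces $m^*$ of these hyperplanes to stay close to the true ones.

### 1.3. Highlights of the present work

*The size of the likelihood ratio.* With $k$ surplus units, the log-likelihood ratio is at most $(dk/3+o(1))\log n$. This is attained on every convex design domain when $3$ divides $k$, and for all $k\ge2$ when $m^*\ge2$. On a ball we obtain the almost sure limit in all cases.

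*Is BIC adequate?* For one hidden layer it is. BIC charges at least $\frac12(d+1)\log n$ per unit, and the threshold is $(d/3)\log n$.

*The effect of depth.* Three additional units in a second layer can exploit the parameters of the entire first layer. Their gain is then not controlled by the number of parameters they add.

### 1.4. Organization of the paper

Section 2 introduces the procedure and Section 3 states the results. Section 4 gives a general localized bound and its application to networks. Section 5 discusses earlier work, and Section 6 contains the proofs. Two geometric lemmas are proved in the Appendix.

## 2. Networks and penalized likelihood

### 2.1. Preliminaries

Write $z_+=\max(z,0)$. The class $\mathcal F_m$ of networks of width $m$ consists of the functions

$$f=z_0+\sum_{j=1}^m c_j\,(z_j)_+ ,$$

where $z_0,\dots,z_m$ are affine functions on $\mathbb R^d$ and $c_j\in\mathbb R$. No bound is placed on the weights. The *hyperplane* of unit $j$ is $H_j=\{z_j=0\}$; a constant unit is regarded as having a hyperplane outside the design domain. Since $z_+=z+(-z)_+$, the orientation of any unit can be reversed by changing $z_0$.

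We identify a function with the vector of its values at $X_1,\dots,X_n$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean structure of $\mathbb R^n$. With $\mathcal G_m=\{f-f^*:f\in\mathcal F_m\}$, the maximal log-likelihood ratio against the truth is

$$\Lambda_n(m)=\sup_{g\in\mathcal G_m}\Big(\langle\xi,g\rangle-\tfrac12\|g\|^2\Big).\tag{2.1}$$

### 2.2. The selection procedure

Given $\kappa>0$ and a largest candidate width $\bar m_n$, let

$$\widehat m_n\in\operatorname*{Arg\,Max}_{0\le m\le\bar m_n}\big(\Lambda_n(m)-\kappa\,m\log n\big).\tag{2.2}$$

Differences between the $\Lambda_n(m)$ do not involve $f^*$, so this is an estimator. BIC corresponds to $\kappa=(d+2)/2$, or to $\kappa=(d+1)/2$ if the scale invariance of each unit is discounted.

### 2.3. How surplus units fit the noise

Selecting the largest noise value among $n^\theta$ sample points, and fitting it exactly, gains about $\theta\log n$. There are three ways of doing so.

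- *Three units* form an arbitrarily thin ridge through any $d$ sample points.
- *Two units*, together with a true one, form such a ridge through $d$ points lying within $n^{-1/3}$ of a true hyperplane.
- *One unit* isolates a vertex of the convex hull of the design. In a ball there are about $n^\alpha$ vertices, where $\alpha=(d-1)/(d+1)$.

Accordingly, define

$$\gamma(k)=\max\Big\{\alpha a_1+\tfrac23 d\,a_2+d\,a_3:\ a_1+2a_2+3a_3\le k,\ a_2\le m^*\Big\},\tag{2.3}$$

the maximum being over nonnegative integers. Let $\underline\gamma(k)$ be the same maximum with $a_1=0$. Since $\alpha\le d/3$, we have $\gamma(k)\le dk/3$. Our main task is to show that no other arrangement of the units does better.

## 3. Main results

### 3.1. Assumptions

**(A1)** The $X_i$ have a density bounded above and away from zero on a convex body $\Omega\subset\mathbb R^d$, and zero outside it. We normalize $\Omega$ to have volume one.

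**(A2)** $f^*=z_0^*+\sum_{i=1}^{m^*}c_i^*(z_i^*)_+$, where the $c_i^*$ are nonzero and the hyperplanes $H_i^*=\{z_i^*=0\}$ are distinct and meet the interior of $\Omega$.

Assumption (A2) only says that $f^*$ is written with the fewest possible units. Throughout, $c$ and $C$ denote positive constants depending only on $d$. The constants $c_*$, $C_*$ and $n_0$ may also depend on the design distribution and on $f^*$. Values may change from line to line. We put $c_0=1/(5(d+7))$.

### 3.2. Statement

**Theorem 3.1.** *Assume (A1) and (A2).*

(i) *For $n\ge n_0$, $m^*\le m\le n^{c_0}$ and $x\ge0$, with probability at least $1-e^{-x}-2n^{-9}$,*

$$\Lambda_n(m)\le\gamma(m-m^*)\log n+C(m+1)\log\big((m+1)\log n\big)+x.\tag{3.1}$$

(ii) *For every fixed $k\ge0$, almost surely,*

$$\underline\gamma(k)\le\liminf_{n\to\infty}\frac{\Lambda_n(m^*+k)}{\log n}\le\limsup_{n\to\infty}\frac{\Lambda_n(m^*+k)}{\log n}\le\gamma(k).$$

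*If $\Omega$ is a ball, the limit exists and equals $\gamma(k)$.*

Both bounds in (ii) equal $dk/3$ if $3$ divides $k$, or if $k\ge2$ and $m^*\ge2$.

**Theorem 3.2.** *Assume (A1) and (A2).*

(i) *If $\kappa>d/3$, there is $a=a(d,\kappa)>0$ such that (2.2) is strongly consistent whenever $m^*\le\bar m_n\le n^a$ for large $n$. In particular, BIC is strongly consistent.*

(ii) *If $\kappa<d/3$ and $\bar m_n\ge m^*+3$, then almost surely $\widehat m_n>m^*$ for all large $n$.*

For the last result we consider two families with a second hidden layer of width $k$.

- The *fully connected* family consists of the functions $\phi_0+\sum_{l=1}^kc_l(\phi_l)_+$, where $\phi_0,\dots,\phi_k\in\mathcal F_m$ share the same $m$ units. Each second-layer unit adds $m+d+2$ parameters.
- The *bottleneck* family consists of the functions $\psi\circ\phi$, where $\phi\in\mathcal F_m$ and $\psi$ is a network of width $k$ in one variable. Each second-layer unit adds three parameters.

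Both reduce to $\mathcal F_m$ when $k=0$. Let $\Lambda_n(m,k)$ be the corresponding log-likelihood ratio.

**Theorem 3.3.** *Assume (A1), and let $d\ge2$ and $m\ge1$. There is $f^*$ satisfying (A2) with $m^*=m$ such that, in either family, almost surely*

$$\liminf_{n\to\infty}\frac{\Lambda_n(m,3)-\Lambda_n(m,0)}{\log n}\ge\frac{d(m+1)}2 .$$

*Thus, in the fully connected family, BIC eventually prefers $k=3$ to the true value $k=0$ if $(d-3)m>2d+6$. In the bottleneck family, a penalty of $\kappa\log n$ per parameter does so if $d(m+1)>18\kappa$.*

### 3.3. Discussion and comments

*About the threshold.* The value $d/3$ depends neither on the true network nor on the design distribution, so a nearly minimal penalty can be used without prior information. Penalties of order $1$ or $\log\log n$ per unit overfit, by the proof of Theorem 3.2(ii).

*Unknown variance.* If the noise variance is also estimated, $\Lambda_n$ is replaced by $-\frac n2\log(1-2\Lambda_n/\|\xi\|^2)$. This equals $(1+o(1))\Lambda_n$ whenever $\Lambda_n=o(n)$, and is at most $-c_*n$ for underfitted widths. The proof of Theorem 3.2 therefore applies unchanged.

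*About the affine term.* Theorems 3.1 and 3.2 remain true if $z_0$ and $z_0^*$ are required to be constant. The upper bounds pass to the smaller model, and the constructions for the lower bounds do not alter $z_0^*$.

## 4. A localized bound and its application

### 4.1. An abstract bound

The following statement involves two families of subspaces. A large family contains every candidate exactly. A small family approximates the candidates close to the target, and it alone contributes to the leading term.

**Theorem 4.1.** *Let $\xi$ be standard Gaussian in $\mathbb R^n$ and let $\mathcal G\subset\mathbb R^n$. Let $\mathcal V$ and $\mathcal W$ be finite nonempty families of subspaces of dimension at most $D$. Fix $t>0$ and $\varepsilon\in(0,1)$, and put*

$$B=\sqrt D+\sqrt{2\log|\mathcal W|+2t}.$$

*Assume the following.*

**(H1)** *Every $g\in\mathcal G$ belongs to some $W\in\mathcal W$.*

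**(H2)** *If $g\in\mathcal G$ and $\|g\|\le2B$, there are $V\in\mathcal V$ and $W\in\mathcal W$ with $g\in W$, $V\subset W$ and $\operatorname{dist}(g,V)\le\varepsilon\|g\|$.*

*Then for every $x\ge0$, with probability at least $1-e^{-x}-e^{-t}$,*

$$\sup_{g\in\mathcal G}\Big(\langle\xi,g\rangle-\tfrac12\|g\|^2\Big)\le\log|\mathcal V|+x+\frac D2\log\frac1\varepsilon+2\varepsilon B^2 .$$

### 4.2. Application to networks

We work conditionally on the design and put $M=m+m^*+1$. A *trace* is the set of sample points lying in a halfspace. Given traces $S_1,\dots,S_q$, let $V(S_1,\dots,S_q)$ be the space spanned by the affine functions, their products with the $\mathbf 1_{S_j}$, and their products with the $\mathbf 1\{z_i^*>0\}$.

Let $\mathcal W$ consist of all these spaces with $q=2m$. Then (H1) holds for $\mathcal G_m$, with $D=2(d+1)M$. By Sauer's lemma, $N$ points have at most $(N+1)^{d+1}$ traces. With $t=9\log n$ we therefore get

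$$B^2\le CM\log n.\tag{4.1}$$

**Theorem 4.2.** *Assume (A1), (A2) and $n\ge n_0$. There is an event $\mathcal E_n$, depending only on the design and of probability at least $1-n^{-9}$, on which the following holds.*

(i) *If $m^*\le m\le n^{c_0}$, then $\mathcal G_m$ satisfies (H2) with $\varepsilon=1/\log n$, for a family $\mathcal V$ depending only on the design and such that*

$$\log|\mathcal V|\le\gamma(m-m^*)\log n+CM\log(M\log n).$$

(ii) *If $m<m^*$, then $\|g\|^2\ge c_*n$ for every $g\in\mathcal G_m$.*

The idea is that one or two units, far from all others, cannot produce a function concentrated near their hyperplanes. Their exact position then matters little. Only groups of at least three units must be located precisely, and each such group costs $d$ per unit of logarithmic scale.

## 5. Discussion and conclusion

### 5.1. Relation to other work

**5.1.1. Likelihood ratios for networks.** Divergence of the likelihood ratio under loss of identifiability goes back to Hartigan [11]. For networks, the closest results are those of Hagiwara et al. [10], Fukumizu [7], and Hagiwara and Fukumizu [9], who exhibit overfitting of order $\log n$. The use of surplus units to build narrow bumps comes from this line of work. Rynkiewicz [14, 15] studies smooth and rectified units on bounded parameter sets.

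A union bound over activation patterns, as in the capacity estimates of [1], gives a bound of about $dm\log n$. This does not decide the consistency of BIC: its coefficient is too large, and it is proportional to $m$ rather than to $m-m^*$. Theorem 3.1 removes both defects.

**5.1.2. Order estimation.** Minimal penalties of order $\log\log n$ were obtained by van Handel [17] for Markov chains, and by Gassiat and van Handel [8] for location mixtures with compact parameter sets. See also [13] for recent work with dependent data. Our results show that networks require the larger order $\log n$.

When $d=1$, our model is continuous segmented regression. For that model on a regular grid, Zheng, Eckley and Fearnhead [19] prove consistency with a penalty slightly above $\log n$ per kink, in our normalization. Under (A1), the threshold is one third of this. Singular learning theory [18] concerns mainly the expansion of the marginal likelihood, which is a different question from the consistency of (2.2).

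**5.1.3. Methods.** Theorem 4.1, which is localized like the bounds of [5], follows the Gaussian model selection arguments of Birgé and Massart [4]. Approximating thin geometric objects at a resolution adapted to their size is familiar from multiscale detection [2]. We use the cap covering theorem of Bárány and Larman [3], and the reverse submartingale property of empirical suprema, for which see [12]. The new ingredients are the treatment of cancelling units in Lemma 6.3, the count of triples across scales, and the constructions that reuse true units.

### 5.2. Conclusion

For shallow rectified networks, overfitting is explained to first order by the three mechanisms of Section 2.3, and BIC is heavy enough to suppress them. For deep networks, no fixed charge per parameter of order $\log n$ works for all architectures.

We have not treated smooth activations, the critical value $\kappa=d/3$, or candidate widths beyond a small power of $n$. For deep networks we prove only a lower bound.

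## 6. Proofs

### 6.1. Proof of Theorem 4.1

Let $P_V$ denote orthogonal projection onto $V$. By Gaussian concentration and a union bound, with probability at least $1-e^{-t}$,

$$\max_{W\in\mathcal W}\|P_W\xi\|\le B.\tag{6.1}$$

Since $\mathbb E\exp\big(\frac{1-\varepsilon}2\|P_V\xi\|^2\big)\le\varepsilon^{-D/2}$, with probability at least $1-e^{-x}$,

$$\max_{V\in\mathcal V}\frac{1-\varepsilon}2\|P_V\xi\|^2\le\log|\mathcal V|+x+\frac D2\log\frac1\varepsilon.\tag{6.2}$$

Assume both inequalities. If $\|g\|>2B$, then $\langle\xi,g\rangle-\frac12\|g\|^2<0$ by (H1). Otherwise take $V$ and $W$ as in (H2). Since $g-P_Vg\in W$, we have $\langle\xi,g\rangle\le\|g\|(\|P_V\xi\|+\varepsilon B)$. Using $\|P_V\xi\|\le B$, we obtain

$$\langle\xi,g\rangle-\tfrac12\|g\|^2\le\tfrac12\big(\|P_V\xi\|+\varepsilon B\big)^2\le\tfrac{1-\varepsilon}2\|P_V\xi\|^2+2\varepsilon B^2 .$$

Now apply (6.2). □

### 6.2. Proof of Theorem 4.2

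**6.2.1. The geometry of hyperplanes.** For hyperplanes $H,G$ bounding halfspaces $h,h'$, put

$$\rho(H,G)=\min\big\{\operatorname{vol}(\Omega\cap(h\triangle h')),\ \operatorname{vol}(\Omega\setminus(h\triangle h'))\big\}.$$

This pseudo-distance does not depend on the orientations. Let $o$ be a hyperplane missing $\Omega$. Then $v(H)=\rho(H,o)$ is the volume of the smaller cap cut off by $H$.

In a given system of affine coordinates $y=(y',y_d)$, let $[\ell]$ be the Euclidean norm of the coefficients of an affine function $\ell$. If $G$ is the graph $\{y_d=\lambda(y')\}$, put $[G]=[\lambda]$. If $G$ is not a graph, put $[G]=\infty$. The next two lemmas are proved in the Appendix.

**Lemma 6.1.** *Let $0<R\le v(H)$. There are affine coordinates, called the chart at $(H,R)$, in which $H=\{y_d=0\}$, the body $\Omega$ contains $\{|y|\le c\}$, and the volume element lies between $cR\,dy$ and $CR\,dy$. Moreover:*

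(a) *$\rho(H,G)\ge cR\min([G],1)$ for every $G$.*

(b) *If $G$ and $G'$ are the graphs of $\lambda$ and $\lambda'$, with $[\lambda],[\lambda']\le c$, then $\rho(G,G')\le CR[\lambda-\lambda']$. The part of $\Omega$ between $H$ and $G$ lies in $\{|y'|\le C,\ |y_d|\le C[G]\}$.*

**Lemma 6.2.** *Let $0<v\le1$.*

(a) *There are at most $Cv^{-\alpha}$ ellipsoids, each of volume at most $Cv$, such that every cap of volume at most $v$ lies in one of them.*

(b) *For any $H_0$ and $0<r\le S$, the set $\{H:\rho(H,H_0)\le S,\ v/2\le v(H)\le v\}$ can be covered by $Cv^{-\alpha}(S/r)^d$ balls of $\rho$-radius $r$.*

Let $N(E)$ be the number of sample points in $E$, and let $\mu$ be the design distribution. We take for $\mathcal E_n$ the event that every ellipsoid $E$ satisfies

$$\tfrac12n\mu(E)-C\log n\le N(E)\le2n\mu(E)+C\log n.\tag{6.3}$$

Ellipsoids have VC dimension bounded in terms of $d$. The relative deviation inequalities of Vapnik and Chervonenkis (see [6]) therefore give $\mathbb P(\mathcal E_n)\ge1-n^{-9}$ for a suitable $C$. By John's theorem, on $\mathcal E_n$ every convex body $E$ satisfies

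$$N(E)\le C_*n\operatorname{vol}(E)+C\log n.$$

For the rest of Section 6.2 we work on $\mathcal E_n$, and set

$$\eta=(M\log n)^{-(d+7)},\qquad\delta_1=\eta^{-3}n^{-1},\qquad\delta_2=\eta^{-1}n^{-1/3}.$$

For large $n$, the choice of $c_0$ gives $\eta^{-1}\le n^{1/4}$. Hence $\delta_1\le\delta_2\le n^{-1/12}$.

**6.2.2. Isolated blocks.** Let $g\in\mathcal G_m$. Its units are the fitted units and the true units, the latter with their signs changed. Suppose that one of them has hyperplane $H$, and that

$$\eta^{-2}/(2n)\le R\le v(H).$$

A *block isolated at $(H,R)$* consists of this unit and at most one further unit whose hyperplane is within $\eta R$ of $H$. All remaining hyperplanes of $g$ must be at distance at least $R$ from $H$.

By Lemma 6.1, after reorienting and rescaling its units, we can write the block in the chart at $(H,R)$ as

$$b=c_1(y_d)_++c_2\big(y_d-\lambda(y')\big)_+,\qquad[\lambda]\le C\eta,$$

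with $c_2=0$ for a single unit. Its *jump* is the affine function $\ell=(c_1+c_2)y_d-c_2\lambda(y')$.

**Lemma 6.3.** *For such a block and $n\ge n_0$,*

$$\|g\|^2\ge c_*\,nR\,M^{-d-2}[\ell]^2.\tag{6.4}$$

*If $\rho(H,H')\le\eta R$ and $h'$ is the upper side of $H'$ in the chart, then*

$$\|b-\ell\,\mathbf 1_{h'}\|^2\le C_*\,\eta\,M^{d+2}\|g\|^2.\tag{6.5}$$

*Proof.* Let $G$ be a hyperplane of $g$ outside the block. Lemma 6.1(b) gives $[G]\ge c$. Hence $G=\{\beta y_d=\lambda_0(y')\}$, with $[\lambda_0]=1$ and $|\beta|\le C$. A point $(y',0)$ within distance $\tau$ of $G$ satisfies $|\lambda_0(y')|\le C\tau$. Such points form a fraction at most $C\tau$ of a fixed small disc around the origin.

There are fewer than $M$ hyperplanes. With $\tau=c/M$, we can therefore find a ball of radius $\tau$, centered at a point $(y_0',0)$ of that disc, which lies in $\Omega$ and meets no hyperplane outside the block.

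Consider the two balls of radius $\tau/4$ centered at $(y_0',\pm\tau/2)$. Since $\eta/\tau\to0$, they lie on opposite sides of the hyperplanes of the block. On them, $g$ coincides with two affine functions whose difference is $\ell$. One of these, say $u$, has $[u]\ge[\ell]/2$.

The corresponding ball contains a ball of radius $\tau/16$ on which $|u|\ge c\tau[u]$. Indeed, if the gradient of $u$ is a sufficiently small fraction of $[u]$, the constant term dominates. Otherwise, move the center by $\tau/8$ along the gradient, in the direction that increases $|u|$.

In the original coordinates this last ball is an ellipsoid in $\Omega$ of volume at least $cR\tau^d$. Since $nR\tau^d/\log n\to\infty$, it contains at least $c_*nR\tau^d$ sample points by (6.3). This proves (6.4).

On $\Omega$, the function $b-\ell\mathbf 1_{h'}$ vanishes outside the cylinder $E=\{|y'|\le C,\ |y_d|\le C\eta\}$. On $E$,

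$$|b|\le|c_1+c_2|\,|y_d|+|c_2\lambda(y')|\le C[\ell],$$

and also $|\ell|\le C[\ell]$. This holds however large $c_1$ and $c_2$ are. Finally, $N(E)\le C_*\eta nR$, because $\eta nR\ge\log n$. Combining these bounds with (6.4) gives (6.5). □

**6.2.3. Localization.** Call $o,H_1^*,\dots,H_{m^*}^*$ the *anchors*. Let $\rho_*>0$ be the smallest distance between two anchors, with $\rho_*=1$ if $m^*=0$.

Suppose that $\delta_1\le R\le\rho_*$ and that no fitted hyperplane is within $R$ of $H_i^*$. The true unit $i$ is then a block isolated at $(H_i^*,R)$. The set $\Omega\cap\{|y_d|\le1\}$ has volume at least $cR$, so this slab has Euclidean width at least $c_*R$. Thus $[\ell]\ge c_*R$, and (6.4) yields

$$\|g\|^2\ge c_*nR^3M^{-d-2}.\tag{6.6}$$

If $m<m^*$, this applies to some $i$ with $R=\rho_*/3$, which proves part (ii).

Now let $m\ge m^*$ and $\|g\|\le2B$. For $R=\delta_2$, the right side of (6.6) equals $c_*\eta^{-3}M^{-d-2}$. By (4.1), this exceeds $4B^2$ for large $n$. Each true hyperplane therefore has a fitted hyperplane within $\delta_2$. Choose one for each, and call these fitted units the *trackers*. We may assume $\delta_2<\rho_*/10$, so the trackers are distinct.

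**6.2.4. Approximation.** Let $H_1,\dots,H_m$ be the fitted hyperplanes, in any order. Let $R(H)$ be the minimum of two numbers:

- the distance from $H$ to the set of anchors;
- the third smallest of $\rho(H,H_1),\dots,\rho(H,H_m)$, taken to be infinite if $m<3$.

The function $R$ is 1-Lipschitz. Put

$$R_j=R(H_j),\qquad\bar R_j=\max(R_j,\delta_1),\qquad\bar v_j=\max(v(H_j),\delta_1).$$

Call unit $j$ *fine* if $R_j\le2\delta_1$. For a fine unit, let $S_j$ be the trace of one of its open sides. For any other unit, let $S_j$ be the trace of a side of a hyperplane $H_j'$, to be chosen below, such that

$$\rho(H_j,H_j')\le\eta^2R_j/2.\tag{6.7}$$

We claim that $V=V(S_1,\dots,S_m)$ satisfies $\operatorname{dist}(g,V)\le\|g\|/\log n$.

Pair two fitted units $j$ and $l$ if $\rho(H_j,H_l)<\eta\min(R_j,R_l)$. By the definition of $R_j$, a unit has at most one partner. By the Lipschitz property, an unpaired unit $j$ is at distance at least $\eta R_j/2$ from every other fitted unit. This partitions the fitted units into pairs and singletons.

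A pair or singleton consisting only of fine units belongs to $V$ exactly. So do the true units and the affine functions. Any other pair has a member $j$ that is not fine, and is a block isolated at $(H_j,R_j)$. Any other singleton $j$ is a block isolated at $(H_j,\eta R_j/2)$.

In the last two cases, (6.7) allows us to apply (6.5) with $H'=H_j'$, and $\ell\mathbf 1_{h'}$ belongs to $V$. Summing the errors gives

$$\operatorname{dist}(g,V)\le C_*m\sqrt{\eta M^{d+2}}\,\|g\|\le\|g\|/\log n$$

for large $n$. Adjoining the $m$ exact traces of the fitted units to $S_1,\dots,S_m$ gives the space $W$ required by (H2). It remains to choose the $H_j'$ so that few spaces $V$ occur.

**6.2.5. Encoding.** Let $s_j$ be the distance from $H_j$ to the nearest of the anchors and of $H_1,\dots,H_{j-1}$. Call this nearest element its *parent*. We encode the units in order. The code of unit $j$ will determine a hyperplane $H_j'$ within $\bar R_j$ of $H_j$, and the trace $S_j$.

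First record the parent, whether $j$ is fine, whether $v(H_j)\le\delta_1$, and the dyadic roundings of $\bar v_j$, $\bar R_j$ and $\max(s_j,\bar R_j)$. There are at most $CM\log^3n$ possibilities. Two cases then arise.

*Case $v(H_j)\le\delta_1$.* The unit is fine, and we take $H_j'=o$. By Lemma 6.2(a), its cap lies in one of $C\delta_1^{-\alpha}$ ellipsoids. Each contains at most $C_*\eta^{-3}$ sample points. By Sauer's lemma, the trace of the cap has at most $C_*\delta_1^{-\alpha}\eta^{-3(d+1)}$ possible values.

*Case $v(H_j)>\delta_1$.* The parent is either an anchor, which is known exactly, or an earlier unit, which is known to within $\bar R_j+s_j$. Hence $H_j$ is within $2s_j+\bar R_j$ of a known hyperplane. By Lemma 6.2(b), we can choose $H_j'$ within $\eta^2\bar R_j/2$ of $H_j$ from a predetermined list of at most

$$C\,\eta^{-2d}\,\bar v_j^{-\alpha}\max(1,s_j/\bar R_j)^d$$

hyperplanes. If $j$ is not fine, this gives (6.7).

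If $j$ is fine, we also record its trace. We have $v(H_j')\ge\delta_1/2$, so Lemma 6.1 applies at $(H_j',\delta_1/2)$. It shows that the part of $\Omega$ between $H_j$ and $H_j'$ lies in a cylinder of volume at most $C\delta_1$ depending only on $H_j'$. There are therefore at most $C_*\eta^{-3(d+1)}$ further possibilities.

Let $\mathcal V$ be the family of spaces obtained in this way from all networks with $\|g\|\le2B$. For $n\ge n_0$, the constants $C_*$ are at most $\eta^{-1}$. Multiplying the counts gives

$$\log|\mathcal V|\le Cm\log(1/\eta)+\sup\Sigma,\qquad\Sigma=\sum_{j=1}^m\Big(\alpha\log\frac1{\bar v_j}+d\Big(\log\frac{s_j}{\bar R_j}\Big)_+\Big),\tag{6.8}$$

where the supremum is over these networks.

**6.2.6. Counting triples.** Let $k=m-m^*$. We complete the proof by showing that

$$\Sigma\le\gamma(k)\log n+C_*m.\tag{6.9}$$

For $\delta\ge\delta_1$, call a fitted unit *marginal* if $v(H_j)<\delta$. Let $A(\delta)$ be the number of marginal units, and let $T(\delta)$ be the number of $j$ with $R_j<\delta<s_j/2$. Then

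$$\Sigma\le\int_{\delta_1}^1\big(\alpha A(\delta)+d\,T(\delta)\big)\frac{d\delta}\delta+dm\log2.\tag{6.10}$$

The hyperplanes counted by $T(\delta)$ are more than $2\delta$ from each other and from every anchor. Since $R_j<\delta$, each has three fitted units, itself included, at distance less than $\delta$. We thus obtain $T(\delta)$ disjoint triples. Their members are more than $\delta$ from every anchor, and in particular are not marginal.

Define

$$\gamma_0(q)=\max\{\alpha a_1+da_3:a_1+3a_3\le q\}=d\lfloor q/3\rfloor+\alpha\,(q\bmod3).$$

This function is nondecreasing and satisfies $\gamma_0(q+2)\le\gamma_0(q)+d$.

*Scales $\delta_1\le\delta\le\delta_2$.* No tracker is marginal, and a triple contains at most one tracker. Let $p(\delta)$ be the number of triples containing one, and let $p$ be its maximum over this range of scales. Then $p\le m^*$ and $2p\le k$.

The other triples and the marginal units are drawn from the remaining $k-2p(\delta)$ nontrackers. Hence

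$$\alpha A(\delta)+dT(\delta)\le d\,p(\delta)+\gamma_0\big(k-2p(\delta)\big)\le dp+\gamma_0(k-2p).$$

*Scales $3\delta_2\le\delta\le\rho_*/2$.* By the definition of $p$, at least $2p$ nontrackers lie within $3\delta_2$ of true hyperplanes. At the present scales, these units and the trackers are not marginal and belong to no triple. Hence

$$\alpha A(\delta)+dT(\delta)\le\gamma_0(k-2p).$$

The remaining scales contribute at most $C_*m$ to (6.10). Since $1/\delta_1\le n$ and $\delta_2/\delta_1\le n^{2/3}$,

$$\Sigma\le\Big(\gamma_0(k-2p)+\tfrac23dp\Big)\log n+C_*m.$$

By (2.3), this implies (6.9). Inserting it in (6.8) proves part (i). □

### 6.3. Proof of Theorem 3.1

Part (i) follows from Theorems 4.1 and 4.2 and from (4.1), since $M\le2(m+1)$.

*The almost sure upper bound.* Fix $m\ge m^*$. The variable $Z_n=\Lambda_n(m)/n$ is a supremum of empirical means of i.i.d. variables, and the supremum may be restricted to rational weights. Also, $0\le Z_n\le\|\xi\|^2/(2n)$. Each empirical mean is a reverse martingale for the exchangeable filtration, so $Z_n$ is a reverse submartingale. Doob's inequality gives, for every $u$,

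$$\mathbb P\Big(\exists n\ge N:\ \Lambda_n(m)>\frac nN(u+1)\Big)\le\mathbb E\big(\Lambda_N(m)-u\big)_+.\tag{6.11}$$

Take for $u$ the right side of (3.1) at sample size $N$, with $x=2\log((m+1)\log N)$. Integrate the tail bound up to $u+9\log N$. Beyond that level, use the Cauchy–Schwarz inequality and $\mathbb E\Lambda_N(m)^2\le N^2$. For large $N$, the right side of (6.11) is then at most

$$\big((m+1)\log N\big)^{-2}+N^{-3}.$$

For any $\varepsilon>0$, this is summable over $m\le N^{c_0}$ and $N=\lceil(1+\varepsilon)^i\rceil$, $i\ge1$. By the Borel–Cantelli lemma, almost surely, for all large $n$ and all $m^*\le m\le n^{c_0/2}$,

$$\Lambda_n(m)\le(1+2\varepsilon)\Big(\gamma(m-m^*)\log n+C(m+1)\log\big((m+1)\log n\big)\Big).\tag{6.12}$$

This proves the upper bound in (ii).

*The lower bound.* The width is now fixed, and constants may depend on it. We use three facts, each valid almost surely for all large $n$.

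1. Any $d+1$ sample points are affinely independent.
2. Inequality (6.1) holds, with $B=O(\sqrt{\log n})$.
3. Let $\theta>0$, and suppose the design determines a set of at least $n^{\theta-o(1)}$ indices. Then any fixed number of its largest noise values are all at least $(1-o(1))\sqrt{2\theta\log n}$.

The third fact follows from the Gaussian tail estimate, Chernoff's bound and the Borel–Cantelli lemma. The last two tools also justify the counts of sample points below.

Suppose that $g=e+s$, where $e$ lies in a member of $\mathcal W$ and $\|e\|=O(1)$. Suppose also that $s$ is supported on boundedly many indices selected as in fact 3, with values $(1+o(1))\sqrt{2\theta_i\log n}$. By fact 2, the terms involving $e$ are $O(\sqrt{\log n})$. Therefore

$$\langle\xi,g\rangle-\tfrac12\|g\|^2\ge\Big(\sum_i\theta_i-o(1)\Big)\log n.\tag{6.13}$$

Fix $(a_1,a_2,a_3)$ admissible in (2.3). We carry out the following constructions with points taken from disjoint regions of $\Omega$.

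*Three units.* In a fixed interior ball, select the $d$ sample points with the largest noise values; here $\theta=1$. Let $\{z=0\}$ be the hyperplane through them, and put

$$\Delta_\tau(z)=\frac{(z+\tau)_+-2z_++(z-\tau)_+}\tau .\tag{6.14}$$

For small $\tau$, this equals one at the selected points and zero on the rest of the sample. Adding $\sqrt{2\log n}\,\Delta_\tau(z)$ to $f^*$ contributes $d$ to the sum in (6.13).

*Two units and a true one.* Let $\beta u_+$ be a true unit, and put $\delta=n^{-1/3}$. Take $d$ small fixed balls in the interior of $\Omega$, centered at affinely independent points of $\{u=0\}$. In each ball, the region

$$\delta\le u\le(1+1/\log n)\,\delta$$

contains $n^{2/3-o(1)}$ sample points. Select the one with the largest noise value.

The hyperplane through the $d$ selected points is $\{z=0\}$, where $z=u-\lambda$ and $\lambda$ is an affine function of the projection onto $\{u=0\}$. The projections of the selected points are in uniformly general position, so $|\lambda|\le C_*\delta$ on $\Omega$. Replace $\beta u_+$ by the three units

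$$\frac1\tau\Big((A-\beta)(z-\tau u)_+-(2A-\beta)\,z_++A\,(z+\tau u)_+\Big),\qquad A=\delta^{-1}\sqrt{\tfrac43\log n}.$$

For small $\tau$, their sum coincides on the sample with $\beta u\mathbf 1\{z>0\}+Au\mathbf 1\{z=0\}$. The second term contributes $2d/3$ to (6.13). The first creates the error

$$e=\beta u\big(\mathbf 1\{z>0\}-\mathbf 1\{u>0\}\big).$$

This error is bounded by $C_*\delta$ and supported in the slab $\{|u|\le C_*\delta\}$. Hence $\|e\|^2\le C_*n\delta^3=O(1)$.

*One unit.* Suppose that $\Omega$ is a ball and $d\ge2$; for $d=1$ we have $\alpha=0$ and nothing is needed. There are at least $c(n/\log^2n)^\alpha$ disjoint caps of volume $(\log^2n)/n$, and for large $n$ each contains a sample point. In each cap, the sample point farthest from the base is separated from the rest of the sample by a parallel hyperplane. One unit can therefore take any value at that point and vanish at all other sample points. Selecting among these points contributes $\alpha$ per unit.

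Performing the three constructions $a_3$, $a_2$ and $a_1$ times gives a network of width at most $m^*+k$. The sum of the errors $e$ lies in a member of $\mathcal W$. Inequality (6.13) now proves both lower bounds. □

### 6.4. Proof of Theorem 3.2

For $m<m^*$, Theorem 4.2(ii) and (6.1) give

$$\Lambda_n(m)\le\sup_{r^2\ge c_*n}\Big(Br-\tfrac12r^2\Big)\le-c_*n,$$

with probability at least $1-2n^{-9}$. Since $\Lambda_n(m^*)\ge0$, underestimation occurs only finitely often, almost surely.

For (i), choose $\varepsilon$ with $(1+2\varepsilon)d/3<\kappa$, and use (6.12) together with $\gamma(k)\le dk/3$. If $m^*<m\le2m^*$, the remainder in (6.12) is $O(\log\log n)$. If $2m^*<m\le n^a$, then $m+1\le2(m-m^*)$, and the remainder is at most $Ca(m-m^*)\log n$. For $a=a(d,\kappa)$ small enough, we therefore have eventually

$$\Lambda_n(m)-\Lambda_n(m^*)<\kappa(m-m^*)\log n\qquad\text{for all }m^*<m\le n^a.$$

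For (ii), Theorem 3.1 gives

$$\Lambda_n(m^*+3)-\Lambda_n(m^*)=(d+o(1))\log n,$$

which eventually exceeds $3\kappa\log n$. □

### 6.5. Proof of Theorem 3.3

Translate $\Omega$ so that the origin is an interior point. For $t_1<\dots<t_m$ close to zero, take

$$f^*(x)=x_d+\sum_{i=1}^m(x_1-t_i)_+ .$$

The hyperplanes $\{x_1=t_i\}$ cut $\Omega$ into $m+1$ strips. On strip $i$, where $0\le i\le m$, the function $f^*$ equals

$$u_i=x_d+\sum_{l\le i}(x_1-t_l),$$

and $\{u_i=0\}$ meets the interior of that strip.

Inside strip $i$, take $d$ small fixed balls centered at affinely independent points of $\{u_i=0\}$. In each ball, the region $|u_i|\le n^{-1/2}$ contains $n^{1/2-o(1)}$ sample points. Select the one with the largest noise value. As in Section 6.3, there is an affine function $\tilde u_i$ vanishing at these $d$ points, with $|\tilde u_i-u_i|\le C_*n^{-1/2}$ on $\Omega$. Put

$$\phi=\tilde u_0+\sum_{i=1}^m(\tilde u_i-\tilde u_{i-1})_+\in\mathcal F_m .$$

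Then $e=\phi-f^*$ satisfies $\|e\|=O(1)$.

For large $n$, the active units of $\phi$ form an initial segment at every point of $\Omega$. Thus $\phi$ is everywhere equal to one of the $\tilde u_i$, and it equals $\tilde u_i$ on the balls of strip $i$. By affine independence, its zeros in the sample are exactly the $d(m+1)$ selected points.

With $\Delta_\tau$ as in (6.14), the function $\phi+\sqrt{\log n}\,\Delta_\tau(\phi)$ belongs to both families with $k=3$. For small $\tau$, inequality (6.13) applies with every $\theta_i=1/2$, and gives

$$\Lambda_n(m,3)\ge\Big(\tfrac12d(m+1)-o(1)\Big)\log n.$$

On the other hand, $\Lambda_n(m,0)=o(\log n)$ by Theorem 3.1(ii). The last two assertions follow by comparison with the penalty increments, which are $\frac32(m+d+2)\log n$ and $9\kappa\log n$ respectively. □

## Appendix: Hyperplanes cutting a convex body

*Proof of Lemma 6.1.* Let $\Omega^+$ be a side of $H$ with volume $v=v(H)$, and let $p\in\Omega^+$ be farthest from $H$. By John's theorem, we can choose coordinates in which $H=\{y_d=0\}$, $p=(0,1)$, and the section $\Omega\cap H$ lies between the discs of radii $1$ and $d$ centered at the origin.

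Joining a point of $\Omega$ with $y_d\le0$ to $p$ shows that $|y'|\le d(1+|y_d|)$ there. The set $\Omega^+$ contains a cone of fixed $y$-volume, and the other side is at least as large. The other side therefore contains a point $q$ with $q_d=-c$ and $|q'|\le2d$. Joining points of $\Omega^+$ to $q$ gives $|y'|\le C$ on $\Omega^+$.

It follows that the $y$-volume of $\Omega^+$ lies between $c$ and $C$, so the volume element is comparable to $v\,dy$. Since $\Omega$ contains the convex hull of $p$, $q$ and the unit disc, we also have

$$\{|y|\le c\}\subset\Omega\subset\{|y'|\le C(1+|y_d|)\}.\tag{A.1}$$

Now multiply the last coordinate by $v/R\ge1$. The inclusions (A.1) are preserved, and the volume element becomes comparable to $R\,dy$.

For (a), we use only the inner ball in (A.1). If $[G]$ is small, the part of this ball between $H$ and $G$ has $y$-volume at least $c[G]$, by equivalence of norms on affine functions. The rest of the ball has volume at least $c$. If $[G]$ is bounded away from zero, both relevant volumes are bounded below by compactness.

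For (b), a point of $\Omega$ between $H$ and $G$ satisfies

$$|y_d|\le|\lambda(y')|\le C[G](1+|y_d|).$$

For small $[G]$, this gives $|y_d|\le C[G]$, and then $|y'|\le C$. The part of $\Omega$ between $G$ and $G'$ therefore also lies in $\{|y'|\le C\}$. Integrating $|\lambda-\lambda'|$ over this disc proves the bound on $\rho(G,G')$. □

*Proof of Lemma 6.2.* For $d=1$, part (a) is immediate. For $d\ge2$, we use the economic cap covering theorem [3], in the following form. For $v\le c$, there are caps $K_1,\dots,K_J$, each of volume at most $Cv$, such that every cap of volume at most $v$ lies in one of them. Moreover, $J\le Cw(v)/v$, where $w(v)$ is the volume of the union of all caps of volume at most $v$, and $w(v)\le Cv^{2/(d+1)}$.

Thus $J\le Cv^{-\alpha}$. Enclosing each $K_j$ in an ellipsoid by John's theorem gives (a). For $v>c$, one ellipsoid containing $\Omega$ suffices.

For (b), fix a small $c'>0$. For any probability measure, halfspaces have $L^1$ covering numbers bounded in terms of $d$ and the radius [1]. Apply this inside each ellipsoid of (a). It divides $\{H:v/2\le v(H)\le v\}$ into at most $Cv^{-\alpha}$ pieces of $\rho$-diameter at most $c'v$.

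The intersection of a piece with the ball of radius $S$ has diameter at most $S'=\min(2S,c'v)$. If it is nonempty, take a point $H$ in it and use the chart at $(H,R)$ with $R=S'/(2c')\le v/2$. If $c'$ is small enough, Lemma 6.1(a) shows that the intersection consists of graphs with $[\lambda]\le c$. These affine functions have $d$ coefficients. By Lemma 6.1(b), they are covered by $C(S/r)^d$ balls of $\rho$-radius $r$. □

## References

[1] Anthony, M. and Bartlett, P. L. (1999). *Neural Network Learning: Theoretical Foundations*. Cambridge Univ. Press.

[2] Arias-Castro, E., Donoho, D. L. and Huo, X. (2005). Near-optimal detection of geometric objects by fast multiscale methods. *IEEE Trans. Inform. Theory* **51** 2402–2425.

[3] Bárány, I. and Larman, D. G. (1988). Convex bodies, economic cap coverings, random polytopes. *Mathematika* **35** 274–291. For the form used here, see Bárány, I. (2007), Random polytopes, convex bodies, and approximation, in *Stochastic Geometry*, Lecture Notes in Math. **1892** 77–118.

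[4] Birgé, L. and Massart, P. (2007). Minimal penalties for Gaussian model selection. *Probab. Theory Related Fields* **138** 33–73.

[5] Blanchard, G., Bousquet, O. and Massart, P. (2008). Statistical performance of support vector machines. *Ann. Statist.* **36** 489–531.

[6] Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: A survey of some recent advances. *ESAIM Probab. Stat.* **9** 323–375.

[7] Fukumizu, K. (2003). Likelihood ratio of unidentifiable models and multilayer neural networks. *Ann. Statist.* **31** 833–851.

[8] Gassiat, E. and van Handel, R. (2013). Consistent order estimation and minimal penalties. *IEEE Trans. Inform. Theory* **59** 1115–1128.

[9] Hagiwara, K. and Fukumizu, K. (2008). Relation between weight size and degree of over-fitting in neural network regression. *Neural Networks* **21** 48–58.

[10] Hagiwara, K., Hayasaka, T., Toda, N., Usui, S. and Kuno, K. (2001). Upper bound of the expected training error of neural network regression for a Gaussian noise sequence. *Neural Networks* **14** 1419–1429.

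[11] Hartigan, J. A. (1985). A failure of likelihood asymptotics for normal mixtures. In *Proc. Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer* **II** 807–810.

[12] Manole, T. and Ramdas, A. (2023). Martingale methods for sequential estimation of convex functionals and divergences. *IEEE Trans. Inform. Theory* **69** 4641–4658.

[13] Mendes, E. F. (2026). Consistent order selection under non-identifiability and dependence. arXiv:2609.23220.

[14] Rynkiewicz, J. (2006). Consistent estimation of the architecture of multilayer perceptrons. In *Proc. ESANN 2006*.

[15] Rynkiewicz, J. (2019). Asymptotic statistics for multilayer perceptron with ReLU hidden units. *Neurocomputing* **342** 16–23.

[16] Schwarz, G. (1978). Estimating the dimension of a model. *Ann. Statist.* **6** 461–464.

[17] van Handel, R. (2011). On the minimal penalty for Markov order estimation. *Probab. Theory Related Fields* **150** 709–738.

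[18] Watanabe, S. (2009). *Algebraic Geometry and Statistical Learning Theory*. Cambridge Univ. Press.

[19] Zheng, C., Eckley, I. and Fearnhead, P. (2022). Consistency of a range of penalised cost approaches for detecting multiple changepoints. *Electron. J. Stat.* **16** 4497–4546.
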